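\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Smoothings of type $\mathcal C^4$]
{On rational homology disk smoothings of type $\mathcal C^4$ and an isogeny of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wahl obtained rational homology disk smoothings of the valency $4$ surface singularities of type $\mathcal C^4$, and found the fundamental groups of their Milnor fibres, by dividing the cone over a del Pezzo surface by metacyclic groups. We give a short proof of his theorem. On the open torus of the del Pezzo surface, each of his curves is the preimage of one fixed elliptic curve under an isogeny. This fact takes the place of the fixed point and tangent line calculations in the original proof.
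\end{abstract}
\maketitle

\begin{center}\textbf{Introduction}\end{center}

A smoothing of a normal complex surface singularity $(V,0)$ has a \emph{Milnor fibre}, a compact $4$-manifold bounded by the link of $V$. When this manifold has the rational homology of a point, one speaks of a rational homology disk (``$\Q$HD'') smoothing. The singularities admitting one are now classified. Their graphs were constrained by Stipsicz, Szab\'o and Wahl \cite{SSW}. The weighted homogeneous case was settled by Bhupal--Stipsicz \cite{bs} and Fowler \cite{fow}, and by \cite{bpss} and \cite{ps1} there is no other case. Three of the families have a vertex of valency $4$. We are concerned with the family $\mathcal C^4$, whose resolution dual graph, for $p\geq 2$, is
$$
\xymatrix@R=14pt@C=18pt{
&\overset{-6}{\bullet}\ar@{-}[d]\\
\overset{-3}{\bullet}\ar@{-}[r]&\overset{-3}{\bullet}\ar@{-}[r]\ar@{-}[d]
&\overset{-2}{\bullet}\ar@{--}[rr]&&\overset{-2}{\bullet}\ar@{-}[r]&\overset{-p}{\bullet}\\
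&\overset{-2}{\bullet}}
$$
All the curves are rational, and the long arm has $p-1$ vertices of weight $-2$ before the final $-p$. We call this graph $\Gamma_p$.

Wahl's \emph{quotient construction} \cite[5.9]{w81} begins with a function $f$ on an isolated Gorenstein threefold singularity $\cZ$, which smooths its own zero locus $\cD$. If a finite group $G$ preserves $f$ and acts freely away from the origin, then $f:\cZ/G\to\C$ is a $\Q$-Gorenstein smoothing of $\cD/G$. The other two valency $4$ families were treated in this way in \cite{SSW}. The harder case $\mathcal C^4$ is the main theorem of \cite{w11} (Theorems 1 and 7.4 there).

\begin{theoremi}[Wahl]\label{main}
Let $p\geq2$, $m=p^2-p+1$ and $r=m-p+1$. Put $\zeta=e^{2\pi i/m}$, $\eta=e^{2\pi i/6p}$ and $\gamma=\eta^p=e^{2\pi i/6}$. Give $\C^7$ the coordinates $X_1,\dots,X_6,W$, with subscripts read modulo $6$, and let
\begin{enumerate}
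\item $\cZ\subset\C^7$ be the cone over the del Pezzo surface of degree $6$ with equations
$$X_{j-1}X_{j+1}=X_jW,\qquad X_jX_{j+3}=W^2;$$
\item $G\subset GL(7,\C)$ be generated by
\begin{align*}
S(a_1,\dots,a_7)&=(\zeta a_1,\zeta^ra_2,\dots,\zeta^{r^5}a_6,a_7),\\
T(a_1,\dots,a_7)&=\eta\,(a_2,\dots,a_6,a_1,a_7);
\end{align*}
\item $f=\sum_{j=1}^6\gamma^{j-1}X_j^{p-1}X_{j+1}$.
\end{enumerate}
Then $f:\cZ/G\to\C$ is a $\Q$HD smoothing of a rational surface singularity with graph $\Gamma_p$, and the fundamental group of its Milnor fibre is $G$.
\end{theoremi}

Our purpose is to give a simpler proof. Let $Z\subset\PP^6$ be the del Pezzo surface and $D\subset Z$ the curve $f=0$. The difficulty is to show that $D$ is smooth and to find how $G$ acts along it. In \cite[\S\S4--7]{w11} this is done by sorting the elements of $G$ into conjugacy classes and listing the fixed points on $Z$, with a separate case for $p\equiv2$ mod $3$. The tangent lines of $D$ at these points come from a long calculation, which is not printed \cite[Lemma 6.2]{w11}. Singular points elsewhere are excluded by counting $\delta$-invariants.

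We replace all of these steps by one observation. The set $\TT=Z\cap\{W\neq0\}$ is a torus, on which $S$ acts as a translation, and \emph{the six monomials of $f$ are the components of the quotient map $\TT\to\TT/\langle S\rangle\cong\TT$}. On the quotient, $f$ is therefore a linear form that does not depend on $p$. It defines the elliptic curve with an automorphism of order $6$. This gives the smoothness of $D$ in $\TT$, the rationality of the central curve and the three short arms of $\Gamma_p$, for all $p$ at once. The rest of $D$ is a single orbit, which gives the long arm. The central weight then follows from a degree count, so we need neither discriminant groups nor the formula for the Milnor number of a Gorenstein smoothing.

Several ingredients are taken from \cite{w11}: the partial resolution, the local calculation for the long arm, and the passage to the link of $\cZ$ to prove simple connectivity. Our way of finding the Euler characteristic is suggested in Remark 7.2 there. The elliptic curve appears in Remark 7.5 as the limiting case $p=1$, but is not used for $p\geq 2$. Linearizing a polynomial by a monomial map is an old device, familiar from Delsarte surfaces \cite{sh}.

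The existence of a $\Q$HD smoothing with graph $\Gamma_p$ can also be shown by smoothings of negative weight \cite{bs}, but the fundamental group has been obtained from the quotient construction (see \cite[\S1]{w20}). Park and Shin \cite{ps2} have recently revisited the existence question for all the families. For $\mathcal C^4$ they start from the known equations and graph, and deduce the vanishing of the Milnor number from a general numerical formula.

Section 1 describes $\cZ$ and $G$, and Section 2 relates $D$ to the elliptic curve. Section 3 treats the Milnor fibre and the resolution. No result of \cite{w11} is assumed, and the classical facts we use are stated where they are needed.

\section{Class $\mathcal C^4$---the cone and its symmetries}

The surface $Z$ is the blow-up of $\PP^2$ at the three coordinate points, embedded anticanonically by
$$[AB^2,A^2B,A^2C,AC^2,BC^2,B^2C,ABC].$$
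It is smooth, of degree $6$ and Euler characteristic $6$, and its cone $\cZ$ is normal and Gorenstein (see \cite[Chapter 8]{dol}). Write $e_j$ for the standard basis vectors of $\C^7$ and $\bar e_j$ for their images in $\PP^6$. The equations give the following three descriptions.

The set $Z\cap\{W=0\}$ is a hexagon, whose side $L_j$ is the line joining the vertices $\bar e_j$ and $\bar e_{j+1}$ ($j$ mod $6$). Its complement, in the coordinates $x_j=X_j/W$, is the group
$$\TT=\{x\in(\C^*)^6: x_{j-1}x_{j+1}=x_j\text{ for all }j\},$$
which $(x_1,x_2)$ identifies with $(\C^*)^2$. Finally, $Z\cap\{X_1\neq0\}$ is an affine plane with origin $\bar e_1$, consisting of the points
\begin{equation}\label{chart}
[1,\,u,\,u^2v,\,u^2v^2,\,uv^2,\,v,\,uv],\qquad (u,v)\in\C^2.
\end{equation}

Both $p$ and $p-1$ are prime to $m=p(p-1)+1$. Modulo $m$ one has
\begin{equation}\label{cong}
r\equiv1-p,\qquad r^2\equiv r-1\equiv-p,\qquad r^3\equiv-1,\qquad r^5\equiv p.
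\end{equation}
Hence $s=(\zeta,\zeta^r,\dots,\zeta^{r^5})$ is an element of $\TT$, of order $m$. So $S$ preserves $\cZ$, and acts on $\TT$ as translation by $s$. The map $T$ also preserves $\cZ$. It induces an automorphism $\tau$ of $Z$ of order $6$, which rotates the hexagon and acts on $\TT$ by $\tau(x)_j=x_{j+1}$.

\begin{lemma}\label{free}
The group $G$ has order $6pm$, preserves $f$, and acts freely on $\cZ-\{0\}$.
\end{lemma}

\begin{proof}
We have $TST^{-1}=S^r$ and $T^6=\eta^6I$. So each element of $G$ can be written $S^kT^l$ with $0\leq k<m$ and $0\leq l<6p$. It multiplies $W$ by $\eta^l$, so the expression is unique. Each monomial of $f$ is fixed by $S$, because $p-1+r=m$. Also $f\circ T=f$, because $\eta^p=\gamma$.

Suppose $S^kT^l$ fixes a point $a\in\cZ-\{0\}$. If $W(a)\neq0$, then $l=0$. If $W(a)=0$, then the set $\{j:X_j(a)\neq0\}$ consists of one index or two adjacent ones, and it is invariant under a shift by $l$. In either case $6$ divides $l$. Some $X_j(a)$ is non-zero, and so $\zeta^{kr^{j-1}}\eta^l=1$. The first factor is an $m$th root of unity and the second a $p$th root, so both equal $1$. Thus $k=l=0$.
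\end{proof}

\section{Class $\mathcal C^4$---the polynomial and an elliptic curve}

Let $E\subset Z$ be the hyperplane section $\sum\gamma^{j-1}X_j=0$. Then $E^\circ=E\cap\TT$ is defined by
$$\ell=\sum_{j=1}^6\gamma^{j-1}x_j.$$
Since $\ell\circ\tau=\gamma^{-1}\ell$, the automorphism $\tau$ acts on $E$. Neither $E$ nor $\tau$ depends on $p$.

\begin{lemma}\label{ell}
\begin{enumerate}
\item $E$ is smooth, and $E-E^\circ$ is one $\tau$-orbit of six points.
\item There is an isomorphism $E\cong\C/\mathbb Z[\gamma]$ under which $\tau$ is multiplication by $\gamma$.
\item $E/\langle\tau\rangle\cong\PP^1$. There are three non-free orbits, all in $E^\circ$, and their stabilizers have orders $2,3,6$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $L_j$ the equation of $E$ becomes $X_j+\gamma X_{j+1}=0$. This has one simple zero, which is not a vertex. So $E$ meets the hexagon in one orbit of six smooth points.

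Put $\omega=\gamma^2$ and $(y_0,y_1,y_2)=(x_1,x_3,x_5)$. Then $\TT=\{y_0y_1y_2=1\}$ and
$$\ell=b_0+b_1+b_2,\qquad\text{where } b_k=\omega^k(y_k-y_k^{-1}).$$
At a critical point of $\ell$ on $\TT$ there is a Lagrange multiplier $\lambda$ with $\omega^k(y_k+y_k^{-1})=\lambda$ for all $k$. Thus $b_k^2=\lambda^2-4\omega^{2k}$, which gives
$$\textstyle\sum b_k^2=3\lambda^2,\qquad\sum b_k^4=3\lambda^4.$$
Any three numbers with sum zero satisfy $(\sum b_k^2)^2=2\sum b_k^4$. If the critical point lies on $E$, it follows that $9\lambda^4=6\lambda^4$, so $\lambda=0$. But then every $y_k^2=-1$, contrary to $y_0y_1y_2=1$. This proves (1).

As a smooth anticanonical hyperplane section, $E$ is connected and has genus $1$. It contains the identity of $\TT$, which is fixed by $\tau$ and which we take as origin. The path $c(t)=(\exp(\gamma^jt))_j$ lies in $\TT$, since $\gamma^{-1}+\gamma=1$. It is tangent to $E$ at $t=0$, since $\sum\gamma^{2j-1}=0$. As $\tau(c(t))=c(\gamma t)$, the map $\tau$ is multiplication by $\gamma$ on $E=\C/\Lambda$. The lattice $\Lambda$ is then free of rank one over the principal ideal domain $\mathbb Z[\gamma]$, and (2) follows.

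The quotient of $E$ has no non-zero holomorphic $1$-form, so it is $\PP^1$. For $k=1,2,3$, the number of fixed points of $\tau^k$ is $|1-\gamma^k|^2=1,3,4$. Hence there is one orbit of each of the sizes $1,2,3$, and these lie in $E^\circ$ by (1).
\end{proof}

The parameter $p$ enters through the endomorphism
$$\varphi:\TT\to\TT,\qquad \varphi(x)=x^{p-1}\tau(x),\quad\text{that is,}\quad\varphi(x)_j=x_j^{p-1}x_{j+1}.$$

\begin{lemma}\label{isog}
The map $\varphi$ is an unramified covering of degree $m$ with deck group $\langle S\rangle$. It commutes with $\tau$, and $f/W^p=\ell\circ\varphi$.
\end{lemma}

\begin{proof}
Since $x_3=x_2/x_1$, we have $\varphi(x_1,x_2)=(x_1^{p-1}x_2,\,x_1^{-1}x_2^p)$. The matrix of exponents has determinant $m$, so $\varphi$ is an isogeny of degree $m$. Its kernel contains $s$, because $\varphi(s)=s^{p-1+r}=1$, and is therefore generated by $s$. The other two assertions are clear from the definition.
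\end{proof}

\begin{proposition}\label{curve}
The divisor $D$ of $f$ on $Z$ is smooth. It consists of $D^\circ=\varphi^{-1}(E^\circ)$ and the six vertices, so $\chi(D)=6-6m$. The function $v=X_6/X_1$ is a local coordinate on $D$ at $\bar e_1$.
\end{proposition}

\begin{proof}
By the two lemmas, $D\cap\TT=\varphi^{-1}(E^\circ)$ is smooth, with Euler characteristic $m\chi(E^\circ)=-6m$. On $L_j$ we have $f=\gamma^{j-1}X_j^{p-1}X_{j+1}$, so the remaining points of $D$ are the vertices. These are permuted transitively by $\tau$. In the chart \eqref{chart},
$$f\equiv u+\gamma^5v^{p-1}\pmod{uv}.$$
So $\partial f/\partial u=1$ at $\bar e_1$, and $D$ is smooth there with coordinate $v$.
\end{proof}

\section{The $\Q$HD smoothing and its resolution graph}

By Proposition \ref{curve} and Euler's identity, $df$ vanishes nowhere on $\cZ-\{0\}$. The hypersurface $\cD=\cZ\cap\{f=0\}$ is thus Gorenstein with an isolated singularity, hence normal. By Lemma \ref{free}, and because taking $G$-invariants is exact, $f:\cZ/G\to\C$ is a smoothing of the normal weighted homogeneous singularity $V=\cD/G$.

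Put $M=\cZ\cap\{f=1\}$. Since $f$ is homogeneous and $G$ is unitary, rescaling identifies the Milnor fibre of this smoothing with the part of $M/G$ in a large ball, which is a deformation retract of $M/G$.

\begin{proposition}\label{sc}
$M$ is connected and simply connected.
\end{proposition}

\begin{proof}
The manifold $\cZ-\{0\}$ has the Zariski open subset $\{X_1\neq0\}\cong\C^2\times\C^*$, so its fundamental group is generated by the loop $e^{i\theta}e_1$. This loop contracts in $(\C e_1+\C e_2)-\{0\}\subset\cZ-\{0\}$. Hence the link $\Sigma=\cZ\cap S^{13}$ is simply connected.

We pass from $\Sigma$ to $M$ by the standard local Lefschetz argument (cf.\ \cite{mi2}, \cite{hamm}), which is short in the homogeneous case. Let $h=\re f|_\Sigma$. Where $h=0$, the radial derivative of $\re f$ vanishes but its differential does not, so $0$ is a regular value of $h$. The map $(a,t)\mapsto t^{1/p}a$ identifies $M\times\{\re t<0\}$ with $\cZ\cap\{\re f<0\}$. So $\{h\leq0\}$ has the homotopy type of $M$.

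Let $a$ be a critical point of $h$ with $h(a)=c>0$, and consider $\psi=\re f-c\|\cdot\|^p$ on $\cZ-\{0\}$. For $\rho>0$ and $b\in\Sigma$ we have $\psi(\rho b)=\rho^p(h(b)-c)$. Thus $a$ is critical for $\psi$, and the Hessian $Q$ of $\psi$ has the same index as that of $h$. Now $\re f$ is pluriharmonic and $\|\cdot\|^p$ is strictly plurisubharmonic, so $Q(\xi)+Q(i\xi)<0$ for all non-zero $\xi\in T_a\cZ\cong\C^3$. A real subspace $N$ on which $Q\geq0$ therefore has $N\cap iN=0$, and so $\dim N\leq3$. Hence the index is at least $3$.

This bound persists under a $C^2$-small perturbation making $h$ a Morse function on $\{h>0\}$ \cite[\S22]{mi1}. So, up to homotopy, $\Sigma$ is built from $M$ by attaching cells of dimension at least $3$. These affect neither $\pi_0$ nor $\pi_1$.
\end{proof}

\begin{proposition}\label{qhd}
$M/G$ has fundamental group $G$ and the rational homology of a point.
\end{proposition}

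\begin{proof}
As $G$ acts freely on $M$, we get $\pi_1(M/G)\cong G$, and so $b_1=0$. A smooth affine surface has no homology above degree $2$ \cite[\S7]{mi1}. The projection $M\to Z-D$ is a $p$-sheeted covering, so
$$\chi(M)=p\,(6-(6-6m))=6pm=|G|.$$
Thus $\chi(M/G)=1$, and $b_2=0$.
\end{proof}

\subsection*{Two classical facts}

(A) Let $0<q<n$ be coprime, and let $\epsilon$ be a primitive $n$th root of unity. The quotient of $\C^2$ by $(v,z)\mapsto(\epsilon v,\epsilon^qz)$ is said to have type $n/q$. It is resolved by a chain of rational curves of self-intersections $-c_1,\dots,-c_k$, where
$$n/q=[c_1,\dots,c_k]=c_1-1/[c_2,\dots,c_k],\qquad c_j\geq2.$$
The proper transform of the image of $\{z=0\}$ meets only the first of these curves, transversally, and $z^n$ vanishes to order $q$ on that curve \cite[\S2.6]{ful}. So if a compact curve is given near the singular point by $z=0$, resolving the point lowers its (rational) self-intersection number by $q/n$.

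\smallskip
(B) Suppose a normal weighted homogeneous surface singularity has a rational central curve of self-intersection $-d$, and arms of types $n_j/q_j$ read from the centre. Pinkham's formula \cite[Theorem 5.7]{pin} for the geometric genus is
$$p_g=\sum_{k\geq0}h^1(\PP^1,\mathcal O(d_k)),\qquad d_k=kd-\sum_j\lceil kq_j/n_j\rceil.$$
In particular, the singularity is rational if $d_k\geq-1$ for all $k\geq0$.

\smallskip
Together with Proposition \ref{qhd}, the next result proves Theorem \ref{main}.

\begin{theorem}\label{graph}
The singularity $V$ has resolution dual graph $\Gamma_p$ and is rational.
\end{theorem}

\begin{proof}
The subgroup $\langle T^6\rangle$ consists of the scalar $p$th roots of unity. So $\cD/\langle T^6\rangle$ is resolved by the total space $\mathfrak B$ of the line bundle $\mathcal O_D(-p)$. Forms of degree $p$ give functions on $\mathfrak B$ which are linear on the fibres. The zero section $D$ has self-intersection $-p\deg D=-6p^2$. The group $\bar G=G/\langle T^6\rangle$, of order $6m$, acts on $\mathfrak B$, freely off $D$. Thus
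$$Y=\mathfrak B/\bar G\to V$$
is a partial resolution with exceptional curve $C=D/\bar G$.

\smallskip
\emph{The short arms.} Over $D^\circ$, the function $w=W^p$ is a fibre coordinate on $\mathfrak B$, and
$$S(x,w)=(sx,w),\qquad T(x,w)=(\tau(x),\gamma w).$$
Divide first by $S$. By Lemma \ref{isog}, this part of $Y$ is the quotient of $E^\circ\times\C$ by $(x,w)\mapsto(\tau(x),\gamma w)$. By Lemma \ref{ell}, this map is multiplication by $\gamma$ on both factors, and $C$ is rational. At a point with stabilizer of order $k$, a generator of the stabilizer multiplies both local coordinates by the same primitive $k$th root of unity. So this part of $Y$ has exactly three singular points, of types $2/1$, $3/1$ and $6/1$.

\smallskip
\emph{The long arm.} The six vertices form one $\bar G$-orbit, and the stabilizer of $\bar e_1$ is $\langle S\rangle$. Local coordinates on $\mathfrak B$ at $\bar e_1$ are $v=X_6/X_1$ and $z=X_1^p$, with $D=\{z=0\}$. By \eqref{cong}, we have $r^5-1\equiv p-1$ and $(p-1)r\equiv p$ modulo $m$. Therefore
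$$S(v,z)=(\zeta^{p-1}v,\zeta^pz)=(\epsilon v,\epsilon^rz),\qquad\epsilon=\zeta^{p-1}.$$
So the fourth singular point has type $m/r$. Induction on $k$ gives
$$[\underbrace{2,\dots,2}_{k},p]=\frac{(k+1)(p-1)+1}{k(p-1)+1},$$
and for $k=p-1$ this is $m/r$.

\smallskip
\emph{The central weight.} We have seen that $\mathfrak B\to Y$ has degree $6m$ and is unramified outside a finite set. So $C$ pulls back to $D$, and $C^2=-6p^2/6m=-p^2/m$. Since $p^2+r=2m$, fact (A) shows that the proper transform of $C$ has self-intersection
$$-\frac{p^2}{m}-\frac rm-\frac12-\frac13-\frac16=-3.$$
The graph is therefore $\Gamma_p$. Finally, $r<m$ gives $d_k\geq2k-3\lceil k/2\rceil\geq-1$ for all $k\geq0$, so $V$ is rational by (B).
\end{proof}

\begin{remark}
The proof identifies the central curve and its four marked points with $E/\langle\tau\rangle$, its three branch points, and the image of $E-E^\circ$. So the cross-ratio does not depend on $p$; a different explanation, by elliptic pencils, is given in \cite{ps2}. One can also recover its value $9$, which is due to Fowler \cite{fow}.

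By \eqref{chart} and its translates under $\tau$, the divisor of $x_1$ on $Z$ is $L_3+L_4-L_6-L_1$. If $P=E\cap L_1$, these four lines meet $E$ at $-\gamma P,\,-P,\,\gamma P,\,P$. Abel's theorem gives $2(1+\gamma)P=0$. The kernel of $2(1+\gamma)$ has $12$ elements, namely the six points with non-trivial stabilizer and one free orbit. In the model $y^2=x^3+1$ of $E$, that orbit contains $(2,3)$, since its double $(0,1)$ is fixed by $\gamma^2$ and hence killed by $1+\gamma$. The quotient map to $\PP^1$ is $y^2$, so the four points are $0,1,\infty,9$.
\end{remark}

\end{document}
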